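\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Rigidity of umbilical hypersurfaces]{A Neumann condition near the horizon and \\ rigidity of umbilical hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Alexandrov type theorem of Kwong, Lee and Pyo for hypersurfaces in warped product manifolds. The original proof quotes Brendle's inequality, whose hardest part is an analysis at the horizon. We avoid this analysis by cutting the horizon off along a nearby slice and imposing a Neumann condition there. The whole theorem, Brendle's inequality included, then follows from one linear boundary value problem, Newton's inequalities and the divergence theorem.
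\end{abstract}

\maketitle

\section{Motivation and Main Results}

By a theorem of A. D. Alexandrov \cite{Ale}, constant mean curvature characterizes round spheres among closed embedded hypersurfaces of $\mathbb R^n$. In 1977, R. C. Reilly \cite{Rei77} found a proof which solves one linear equation on the enclosed domain and integrates by parts. In 1987, A. Ros \cite{Ros} drew a Heintze-Karcher type inequality from this argument and used it to treat the higher order mean curvatures.

In 2013, S. Brendle \cite{B} carried the inequality, and with it Alexandrov's theorem, to warped products with a horizon, such as the Schwarzschild manifold. S. Brendle and M. Eichmair \cite{BE} treated constant higher order mean curvature in these spaces. In 2016, K.-K. Kwong, H. Lee and J. Pyo \cite{KLP} allowed much more general equations with radial coefficients. In this paper, we prove their theorem with the tools that suffice in Euclidean space.

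Let $n\ge3$, let $(N^{n-1},g_N)$ be closed, connected and of constant curvature $K$, and let $h$ be a smooth positive function on $[0,\bar r)$. Give $M=N\times[0,\bar r)$ the metric $\bar g=dr^2+h(r)^2g_N$. Brendle's conditions are:
\begin{itemize}
\item[\textbf{(H1)}] $h'(0)=0<h''(0)$.
\item[\textbf{(H2)}] $h'>0$ on $(0,\bar r)$.
\item[\textbf{(H3)}] $2\frac{h''}{h}-(n-2)\frac{K-h'^2}{h^2}$ is non-decreasing on $(0,\bar r)$.
\item[\textbf{(H4)}] $\frac{h''}{h}+\frac{K-h'^2}{h^2}>0$ on $(0,\bar r)$.
\end{itemize}
Put $f=h'(r)$ and $X=h(r)\partial_r$. On a hypersurface $\Sigma$ with outward unit normal $\nu$, write $u=\langle X,\nu\rangle$, and let $H_j$ be the normalized $j$-th mean curvature. We call $\Sigma$ \emph{star-shaped} if $u\ge0$.

\begin{theorem}[{\cite[Theorem 1]{KLP}}]\label{thm1}
Assume (H1), (H2), (H3), and let $1\le k\le n-1$. Let $b_j,c_j\ge0$ be smooth non-decreasing functions of $r$, and let $\eta>0$ be a smooth non-increasing function of $r$. Suppose that a closed embedded hypersurface $\Sigma\subset M$ satisfies $H_k>0$ and
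\begin{equation}\label{eq:main}
\sum_{j=1}^k\big(b_j(r)H_j+c_j(r)H_1H_{j-1}\big)=\eta(r).
\end{equation}
\begin{enumerate}
\item If $k=1$, then $\Sigma$ is umbilical.
\item If $k\ge2$, (H4) holds and $\Sigma$ is star-shaped, then $\Sigma$ is a slice $N\times\{r_0\}$.
\end{enumerate}
\end{theorem}

In \cite{KLP}, equation \eqref{eq:main} is shown to reverse Brendle's inequality $\int_\Sigma f/H_1\ge\int_\Sigma u$, which is then quoted together with its equality case. We keep this outline. Most of the work, however, lies inside the quotation, and it is concentrated at the horizon $N\times\{0\}$, where $f$ vanishes.

Two ways of dealing with the horizon are known to us. Brendle \cite[Section 3]{B} follows the level sets of the distance from $\Sigma$ in the metric $f^{-2}\bar g$. These are not smooth, and their limit at the horizon is controlled through transversality estimates and Greene-Wu smoothing. J. Li and C. Xia \cite{LX19}, and later M. Fogagnolo and A. Pinamonti \cite{FP}, instead solve a Dirichlet problem for $\Delta-\frac{\Delta f}{f}$ up to the horizon. This takes an eigenvalue lemma, a specially chosen boundary value, and the extra hypothesis that $\mathrm{Hess}f/f$ extends continuously to the horizon; see the discussion by S. Borghini, M. Fogagnolo and A. Pinamonti \cite{BFP}. It therefore does not give all of Theorem \ref{thm1}. For instance, $h=1+r^2+r^3$ with $K=1$ and small $\bar r$ satisfies (H1)--(H4), while $h'''/h'$ is unbounded.

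Our observation is that the horizon need not be reached. By (H1), a slice near the horizon is a \emph{convex} boundary, in the metric $f^{-2}\bar g$, for the region outside it. We stop at one such slice and prescribe there the flux of $X$. The resulting equation is uniformly elliptic and has no zeroth order term, and the slice contributes only a square with the good sign. No flow, cut locus, smoothing or limit is needed. The same identity \eqref{eq:deficit} also settles the equality case.

The ingredients around this observation have precedents. Formula \eqref{eq:bochner} is the pointwise version of the Reilly formula of Li and Xia \cite{LX19}. It appears in other variables in \cite{FP}, and we derive it in three lines using the affine connection of \cite{LX17}. Neumann conditions on a convex support are familiar for capillary hypersurfaces; see J. Choe and S.-H. Park \cite{CP}, and X. Jia, C. Xia and X. Zhang \cite{JXZ}. The closest work is that of F. Guimar\~aes \cite{Gui}, who uses the same notion of convexity for a given support which $\Sigma$ meets along its boundary. Here $\Sigma$ is closed, and the support is inserted in order to remove the horizon.

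The other two main results of \cite{KLP} do not involve Brendle's inequality. For completeness we include them, with condensed forms of the original arguments.

\begin{theorem}[{\cite[Theorem 2]{KLP}}]\label{thm2}
Assume (H2), (H4), and let $2\le l\le k\le n-1$. Let $a_i(r)\ge0$ be smooth and non-increasing, and let $b_j(r)\ge0$ be smooth and non-decreasing, each family having a positive member. A closed immersed star-shaped hypersurface with $H_k>0$ and
$\sum_{i=1}^{l-1}a_iH_i=\sum_{j=l}^kb_jH_j$
is umbilical.
\end{theorem}

\begin{theorem}[{\cite[Theorem 3]{KLP}}]\label{thm3}
Let $\Sigma$ be a closed immersed hypersurface of $\mathbb R^n$ with $H_k>0$, and let $X$ be the position vector. Suppose that $\Sigma$ satisfies the self-expander equation
\[
\sum_{0\le i<j\le k}a_{i,j}\,(H_i/H_j)^{\frac1{j-i}}=\mu\langle X,\nu\rangle,
\]
where $\mu>0$ is constant and the functions $a_{i,j}\ge0$ add up to $1$. Then $\Sigma$ is a round sphere about the origin.
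\end{theorem}

\section{Preliminaries}

As in \cite{KLP}, hypersurfaces are smooth, closed, connected and oriented, and they lie in $\{r>0\}$, where $f>0$ (see also Remark \ref{rmk:touch}). The outward normal equals $\partial_r$ at a point where $r|_\Sigma$ is largest. We write $m=n-1$, denote by $D$ and $\nabla$ the connections of $M$ and $\Sigma$, and let $A=D\nu$ be the shape operator. Let $\xi=X-u\nu$. Since $DX=fI$,
\begin{equation}\label{eq:xi}
\xi=h\nabla r,\qquad \nabla\xi=fI-uA.
\end{equation}

Put $\omega=(K-f^2)/h^2$ and $q=h''/h+\omega$, so that (H4) reads $q>0$. The curvature tensor of the warped product is
\[
\bar R(V,W)=\omega\,V\wedge W-q\,(PV\wedge W+V\wedge PW),
\]
where $P$ is the orthogonal projection onto $\partial_r$ and $(V\wedge W)Y=\langle W,Y\rangle V-\langle V,Y\rangle W$. Hence, with $\tau=qu/h^2$, the Codazzi equation of $\Sigma$ is
\begin{equation}\label{eq:codazzi}
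(\nabla_VA)W-(\nabla_WA)V=\bar R(V,W)\nu=\tau\big(\langle V,\xi\rangle W-\langle W,\xi\rangle V\big).
\end{equation}
The radial and tangential eigenvalues of $\Ric$ are $-mh''/h$ and $(n-2)\omega-h''/h$. Those of $D^2f$ are $h'''$ and $fh''/h$. This gives Brendle's formula \cite[Proposition 2.1]{B}
\begin{equation}\label{eq:S}
S:=f\Ric-D^2f+(\Delta f)\,\bar g=\frac{h^3}{2}\Big(2\frac{h''}{h}-(n-2)\omega\Big)'g_N,
\end{equation}
so (H3) says that $S\ge0$.

\begin{definition}[\textbf{Mean curvatures and Newton transformations} \cite{Rei73}]
Let $\sigma_j=\binom mjH_j$ be the $j$-th elementary symmetric function of the principal curvatures $\lambda_1,\dots,\lambda_m$, and let $\sigma_{j;i}$ be the same function with $\lambda_i$ omitted. Set $T_{-1}=0$, $T_0=I$ and
\[
(T_j)^a_b=\frac1{j!}\,\delta^{aa_1\dots a_j}_{bb_1\dots b_j}A^{b_1}_{a_1}\cdots A^{b_j}_{a_j}.
\]
\end{definition}

In a principal frame, $T_j$ is diagonal with entries $\sigma_{j;i}$. Thus, with $C_j=j\binom mj$,
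\begin{equation}\label{eq:trace}
\tr T_{j-1}=(n-j)\sigma_{j-1}=C_jH_{j-1},\qquad \tr(T_{j-1}A)=j\sigma_j=C_jH_j.
\end{equation}
Newton's inequality \cite{HLP} states that $H_j^2\ge H_{j-1}H_{j+1}$ for any real $\lambda_i$, and that equality with $H_j\neq0$ forces all $\lambda_i$ to agree. In particular $\sigma_j^2\ge\sigma_{j-1}\sigma_{j+1}$. The following consequences are standard (compare \cite[Lemma 1]{KLP}).

\begin{lemma}\label{lem}
Assume (H2) and $H_k>0$ on $\Sigma$. Then $H_1,\dots,H_k>0$, and
\[
\frac{H_0}{H_1}\le\frac{H_1}{H_2}\le\dots\le\frac{H_{k-1}}{H_k},\qquad
0<\frac{T_0}{\sigma_1}\le\frac{T_1}{\sigma_2}\le\dots\le\frac{T_{k-1}}{\sigma_k}.
\]
\end{lemma}

\begin{proof}
At a maximum point of $r$ with $\nu=\partial_r$, \eqref{eq:xi} gives $A\ge(f/h)I>0$. So the open set $U=\{H_1,\dots,H_k>0\}$ is non-empty. On $U$, Newton's inequality gives the first chain, and hence $H_j\ge H_k^{j/k}$ for $j\le k$. Therefore $U$ is also closed, and $U=\Sigma$. Since $\sigma_j=\lambda_i\sigma_{j-1;i}+\sigma_{j;i}$, we have
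\[
\sigma_j\sigma_{j;i}-\sigma_{j+1}\sigma_{j-1;i}=\sigma_{j;i}^2-\sigma_{j+1;i}\,\sigma_{j-1;i}\ge0,
\]
which is the second chain.
\end{proof}

\section{Proof of Brendle's Inequality}

\begin{proposition}[\textbf{Brendle's Inequality}]\label{prop:HK}
Assume (H1), (H2), (H3). If $\Sigma$ is embedded and $H_1>0$, then
\[
Q(\Sigma):=\int_\Sigma\Big(\frac f{H_1}-u\Big)\ge0.
\]
If $Q(\Sigma)=0$, then $A$ is a constant multiple of the identity.
\end{proposition}

\begin{proof}
\emph{Step 1: the boundary value problem.} By (H1), we can fix $0<\varepsilon<\min_\Sigma r$ with
\begin{equation}\label{eq:wall}
h''-f^2/h\ge0\quad\text{at }r=\varepsilon.
\end{equation}
Every loop in $N\times[\varepsilon,\bar r)$ can be deformed into a slice which misses $\Sigma$, so $\Sigma$ separates this manifold into two components. Let $\Omega$ be the closure of the relatively compact one. Then $\partial\Omega=\Sigma\sqcup\Gamma$, where $\Gamma$ is either empty or $N\times\{\varepsilon\}$. Let $w$ solve
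\[
\Div(f^2Dw)=nf\ \text{ in }\Omega,\qquad w=0\ \text{ on }\Sigma,\qquad f^2\,\partial_rw=h\ \text{ on }\Gamma.
\]
Since $f>0$ on the compact connected set $\Omega$, the Lax-Milgram theorem gives a weak solution. Since $\Sigma$ and $\Gamma$ are disjoint, it is smooth up to the boundary, by the usual local regularity for the Dirichlet and Neumann problems \cite[Chapter 5]{Tay}.

Put $Z=fDw$. For some function $z$ on $\Sigma$ and some vector field $V$ tangent to $\Gamma$,
\begin{equation}\label{eq:Z}
\Div(fZ)=nf\ \text{ in }\Omega,\qquad Z=z\nu\ \text{ on }\Sigma,\qquad Z=X/f+V\ \text{ on }\Gamma.
\end{equation}
The field $fZ-X$ is divergence-free and tangent to $\Gamma$, so
\begin{equation}\label{eq:flux}
\int_\Sigma fz=\int_\Sigma u.
\end{equation}

\emph{Step 2: a divergence identity.} Define an endomorphism $B$ of $T\Omega$ by
\[
Be=D_eZ+\langle e,Z\rangle\frac{Df}{f}-e.
\]
As a bilinear form, $B=fD^2w+df\otimes dw+dw\otimes df-\bar g$, so $B$ is symmetric. By \eqref{eq:Z} we have $\Div Z=n-Z(f)/f$, so $B$ is trace-free. Inserting this value of $\Div Z$ in the Ricci identity $\Div(D_ZZ)=\tr(DZ\circ DZ)+\Ric(Z,Z)+Z(\Div Z)$ gives the first of the following lines. The other two are direct expansions:
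\begin{align*}
\Div(fD_ZZ)&=f\tr(DZ\circ DZ)+Z(f)^2/f+(f\Ric-D^2f)(Z,Z),\\
\Div(|Z|^2Df)&=2\langle D_{Df}Z,Z\rangle+|Z|^2\Delta f,\\
f\tr\big((B+I)^2\big)&=f\tr(DZ\circ DZ)+Z(f)^2/f+2\langle D_{Df}Z,Z\rangle.
\end{align*}
Since $fBZ=fD_ZZ+|Z|^2Df-fZ$ and $\tr((B+I)^2)=|B|^2+n$, we obtain
\begin{equation}\label{eq:bochner}
\Div(fBZ)=f|B|^2+S(Z,Z).
\end{equation}

\emph{Step 3: the boundary terms.} For $e$ tangent to $\Sigma$, \eqref{eq:Z} gives
\begin{equation}\label{eq:Be}
Be=e(z)\,\nu+zAe-e.
\end{equation}
As $\tr B=0$, it follows that $\langle B\nu,\nu\rangle=m(1-zH_1)$. Thus
\[
\langle fBZ,\nu\rangle=mfz(1-zH_1)\quad\text{on }\Sigma.
\]
For $e$ tangent to $\Gamma$ we have $D_e(X/f)=e$, so $Be=D_eV+\langle e,V\rangle(h''/f)\,\partial_r$. As $\tr B=0$ and $\langle D_VV,\partial_r\rangle=-(f/h)|V|^2$, this yields $\langle B\partial_r,\partial_r\rangle=-\Div_\Gamma V$ and $\langle BV,\partial_r\rangle=(h''/f-f/h)|V|^2$. Thus
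\[
\langle fBZ,\partial_r\rangle=-h(\varepsilon)\Div_\Gamma V+(h''-f^2/h)\,|V|^2\quad\text{on }\Gamma,
\]
and the first term integrates to zero over $\Gamma$.

\emph{Step 4: integration.} By \eqref{eq:flux}, $Q(\Sigma)$ is the integral of
\[
\frac f{H_1}-fz=\frac f{H_1}(1-zH_1)^2+fz(1-zH_1).
\]
The outward normal of $\Omega$ along $\Gamma$ is $-\partial_r$. So the divergence theorem for \eqref{eq:bochner} gives
\begin{equation}\label{eq:deficit}
Q(\Sigma)=\int_\Sigma\frac f{H_1}(1-zH_1)^2+\frac1m\int_\Omega\big(f|B|^2+S(Z,Z)\big)+\frac1m\int_\Gamma\Big(h''-\frac{f^2}h\Big)|V|^2.
\end{equation}
All terms are non-negative, by \eqref{eq:S} and \eqref{eq:wall}. If $Q(\Sigma)=0$, then $B=0$, and \eqref{eq:Be} says that $z$ is constant and $zA=I$.
\end{proof}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}

The next formula is that of \cite[Proposition 2]{KLP} for radial weights. There it is assembled from \cite{BE} and \cite{Kwo}; we read it off from \eqref{eq:codazzi}.

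\begin{proposition}[\textbf{Weighted Hsiung-Minkowski formulas}]\label{prop:HM}
For $1\le j\le m$ and any smooth $\phi=\phi(r)$,
\[
C_j\int_\Sigma\phi\,(uH_j-fH_{j-1})=\int_\Sigma\frac{\phi'}h\langle T_{j-1}\xi,\xi\rangle+(n-j)\int_\Sigma\phi\,\tau\langle T_{j-2}\xi,\xi\rangle.
\]
\end{proposition}

\begin{proof}
For $p\ge1$ we have
\[
\nabla_a(T_p)^a_b=\frac1{(p-1)!}\,\delta^{aa_1\dots a_p}_{bb_1\dots b_p}\,(\nabla_aA^{b_1}_{a_1})\,A^{b_2}_{a_2}\cdots A^{b_p}_{a_p}.
\]
The Kronecker symbol is skew in $a,a_1$, so \eqref{eq:codazzi} allows us to replace $\nabla_aA^{b_1}_{a_1}$ by $\tau\xi_a\delta^{b_1}_{a_1}$. Contracting $a_1$ with $b_1$ gives $\Div_\Sigma T_p=(m-p)\tau T_{p-1}\xi$, which also holds for $p=0$. By \eqref{eq:xi} and \eqref{eq:trace},
\[
\Div_\Sigma(T_{j-1}\xi)=C_j(fH_{j-1}-uH_j)+(n-j)\tau\langle T_{j-2}\xi,\xi\rangle.
\]
Multiply by $\phi$ and integrate by parts, using $\nabla\phi=\phi'\xi/h$.
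\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
The weights $\beta_j=(b_j+c_j)/\eta$ are non-negative and non-decreasing. By Lemma \ref{lem}, $H_1>0$ and $H_j\le H_1H_{j-1}$. So \eqref{eq:main} gives $\sum\beta_jH_j\le1\le H_1\sum\beta_jH_{j-1}$, with equalities when $k=1$. Since $u\ge0$ when $k\ge2$, in both cases
\[
u-\frac f{H_1}\ \ge\ \sum_{j=1}^k\beta_j\,(uH_j-fH_{j-1}).
\]
Each summand has non-negative integral, by Proposition \ref{prop:HM} and Lemma \ref{lem}. Indeed, the term with $\tau$ is absent for $j=1$, and $\tau\ge0$ in case (2). Hence $Q(\Sigma)\le0$, and by Proposition \ref{prop:HK}, $A$ is a constant multiple of $I$. This proves (1).

In case (2), $\nabla A=0$ and \eqref{eq:codazzi} give $\tau\xi=0$, because $m\ge2$. By (H4), $u\xi=0$. The continuous function $|\xi|^2/h^2=1-u^2/h^2$ therefore takes only the values $0$ and $1$, and it vanishes where $r$ is largest. So $\xi\equiv0$, and $\Sigma$ is a slice.
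\end{proof}

\begin{remark}
Condition (H1) entered only through \eqref{eq:wall}, that is, $(h'/h)'(\varepsilon)\ge0$. By the mean value theorem, $h'(0)=0$ and (H2) already provide such an $\varepsilon$. So the assumption $h''(0)>0$ can be dropped.
\end{remark}

\begin{remark}\label{rmk:touch}
Theorem \ref{thm1} remains true if $\Sigma$ is allowed to touch the horizon. At a touching point, \eqref{eq:xi} and $H_1>0$ force $u<0$, so only case (1) is concerned. We still have $Q(\Sigma)\le0$, while $Q\ge0$ extends to touching hypersurfaces by a small translation in $r$. Since $f=O(r)$, the normal variation of speed $f$ stays in $M$ for small times of either sign, so it leaves $Q$ stationary. The first variation formulas give, as in \cite[Section 3]{B},
\[
0=\frac{dQ}{dt}\Big|_{t=0}=\int_\Sigma\frac{f^2|A-H_1I|^2+fS(\nu,\nu)}{mH_1^2}.
\]
The horizon is minimal, so $\{f>0\}$ is dense in $\Sigma$. Hence $\Sigma$ is umbilical.
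\end{remark}

\begin{proof}[Proof of Theorem \ref{thm2}]
Here $\tau\ge0$. For $1\le j\le k$, put
\[
R_j=\frac{H_{j-1}}{H_j}\Big(f+\tau\,\frac{\langle T_{j-2}\xi,\xi\rangle}{\sigma_{j-1}}\Big).
\]
By Lemma \ref{lem}, both factors are positive and non-decreasing in $j$. By \eqref{eq:trace} and Proposition \ref{prop:HM}, $\int_\Sigma\phi H_j(u-R_j)\ge0$ whenever $\phi'\ge0$. Take $\phi=b_j$ and $\phi=-a_i$, and let $G>0$ be the common value of the two sums in the hypothesis. Then
\[
\int_\Sigma GR_l\le\int_\Sigma\sum_jb_jH_jR_j\le\int_\Sigma Gu\le\int_\Sigma\sum_ia_iH_iR_i\le\int_\Sigma GR_{l-1}.
\]
Hence $R_l=R_{l-1}$, which forces $H_{l-1}^2=H_{l-2}H_l$. So $\Sigma$ is umbilical.
\end{proof}

\section{Proof of Theorem \ref{thm3}}

In $\mathbb R^n$ we have $f=1$ and $\tau=0$. The proofs of Lemma \ref{lem} and of Proposition \ref{prop:HM} with $\phi=1$ apply unchanged, and the latter gives $\int_\Sigma uH_j=\int_\Sigma H_{j-1}$ for $1\le j\le m$. Each $(H_i/H_j)^{1/(j-i)}$ is a geometric mean of ratios from the first chain in Lemma \ref{lem}. Therefore
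\[
1\le\mu uH_1,\qquad \mu uH_k\le H_{k-1}.
\]
Integration gives $\mu\ge1$ and $\mu\le1$, and then $uH_1\equiv1$. It follows that $u>0$ and
\[
\int_\Sigma u\,(H_1^2-H_2)=\int_\Sigma(H_1-uH_2)=0.
\]
So $\Sigma$ is umbilical, hence a round sphere. Its support function $u=1/H_1$ is constant, so its center is the origin. \qed

\begin{thebibliography}{99}

\bibitem{Ale} A. D. Alexandrov, \emph{A characteristic property of spheres}, Ann. Mat. Pura Appl. \textbf{58} (1962), 303--315.

\bibitem{BFP} S. Borghini, M. Fogagnolo, A. Pinamonti, \emph{The equality case in the substatic Heintze-Karcher inequality}, arXiv:2307.04253.

\bibitem{B} S. Brendle, \emph{Constant mean curvature surfaces in warped product manifolds}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{117} (2013), 247--269.

\bibitem{BE} S. Brendle, M. Eichmair, \emph{Isoperimetric and Weingarten surfaces in the Schwarzschild manifold}, J. Differential Geom. \textbf{94} (2013), 387--407.

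\bibitem{CP} J. Choe, S.-H. Park, \emph{Capillary surfaces in a convex cone}, Math. Z. \textbf{267} (2011), 875--886.

\bibitem{FP} M. Fogagnolo, A. Pinamonti, \emph{New integral estimates in substatic Riemannian manifolds and the Alexandrov theorem}, J. Math. Pures Appl. \textbf{163} (2022), 299--317.

\bibitem{Gui} F. Guimar\~aes, \emph{Congruence theorems for capillary hypersurfaces and a substatic Heintze-Karcher inequality}, arXiv:2609.23304.

\bibitem{HLP} G. H. Hardy, J. E. Littlewood, G. P\'olya, \emph{Inequalities}, 2nd ed., Cambridge University Press, 1952.

\bibitem{JXZ} X. Jia, C. Xia, X. Zhang, \emph{A Heintze-Karcher-type inequality for hypersurfaces with capillary boundary}, J. Geom. Anal. \textbf{33} (2023).

\bibitem{Kwo} K.-K. Kwong, \emph{An extension of Hsiung-Minkowski formulas and some applications}, J. Geom. Anal. \textbf{26} (2016), 1--23.

\bibitem{KLP} K.-K. Kwong, H. Lee, J. Pyo, \emph{Weighted Hsiung-Minkowski formulas and rigidity of umbilical hypersurfaces}, arXiv:1608.08955.

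\bibitem{LX17} J. Li, C. Xia, \emph{An integral formula for affine connections}, J. Geom. Anal. \textbf{27} (2017), 2539--2556.

\bibitem{LX19} J. Li, C. Xia, \emph{An integral formula and its applications on sub-static manifolds}, J. Differential Geom. \textbf{113} (2019), 493--518.

\bibitem{Rei73} R. C. Reilly, \emph{Variational properties of functions of the mean curvatures for hypersurfaces in space forms}, J. Differential Geom. \textbf{8} (1973), 465--477.

\bibitem{Rei77} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. \textbf{26} (1977), 459--472.

\bibitem{Ros} A. Ros, \emph{Compact hypersurfaces with constant higher order mean curvatures}, Rev. Mat. Iberoamericana \textbf{3} (1987), 447--453.

\bibitem{Tay} M. E. Taylor, \emph{Partial Differential Equations I: Basic Theory}, 2nd ed., Springer, 2011.

\end{thebibliography}

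\end{document}
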